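\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title[A short construction of Zoll families]{A short construction of Euclidean spheres with Zoll families of minimal spheres}
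\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrozio and Guajardo proved that every smooth odd function on $\S^n$, $n\geq2$, is the initial velocity of a deformation of $\S^n$ in $\R^{n+1}$ through hypersurfaces that carry Zoll families of minimal spheres. We give a short, self-contained proof of this theorem, including the equivariance of the construction and the computation of the isometry groups. The problem is reduced to one scalar equation, which is solved by Newton's method with a spectral cutoff. No Nash--Moser theorem is quoted, and no pseudo-differential calculus is used.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric is called \textit{Zoll} when its geodesics are simple closed curves of one common length. Zoll \cite{Zoll} discovered non-round spheres of revolution in $\R^3$ with this property. Funk \cite{Funk} found that a conformal deformation of the round sphere $(\S^2,can)$ through Zoll metrics, with geodesics of length $2\pi$, has odd initial velocity. Guillemin \cite{Gui} proved that every smooth odd function arises in this way. LeBrun and Mason \cite{LM} later developed another approach, by holomorphic discs, which is particular to surfaces.

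Ambrozio, Marques and Neves \cite{AMN} extended Guillemin's theorem to all dimensions, with minimal hypersurfaces in the place of geodesics. Consider a family $\{\Sigma_\sigma\}$ of embedded minimal $(n-1)$-spheres in $(\S^n,g)$, smoothly parametrized by $\sigma\in\RP^n$. It is a \textit{Zoll family} if
\begin{itemize}
\item[$a)$] each hyperplane of each tangent space of $\S^n$ is tangent to $\Sigma_\sigma$ for exactly one $\sigma$; and
\item[$b)$] this $\sigma$ is a smooth function on the bundle of tangent hyperplanes.
\end{itemize}
We write $g\in\cZ$ when such a family exists. The model is the family of equators of the round metric.

Ambrozio and Guajardo showed that metrics in $\cZ$ can be obtained by moving the sphere inside Euclidean space. Our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{AG}}]\label{thmA}
Let $n\geq2$ and let $f\in C^\infty(\S^n)$ be odd. There is a smooth family $\psi_t\in C^\infty(\S^n)$, $|t|<\varepsilon$, with $\psi_t=tf+O(t^2)$, for which the embeddings
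\[
\iota_t:\S^n\to\R^{n+1},\qquad \iota_t(x)=e^{\psi_t(x)}x,
\]
induce metrics $g_t\in\cZ$.
\end{thm}

The Zoll families that we obtain depend smoothly on $t$. Their members are graphs over the equators and have the area of the round $\S^{n-1}$. We also recover the description of the symmetries. Let $G_f=\{T\in O(n+1)\,|\,f\circ T=f\}$.

\begin{thm}[{\textit{cf.} \cite[Theorem 1.2]{AG}}]\label{thmB}
In the construction of Theorem \ref{thmA}, replacing $f$ by $f\circ T$, with $T\in O(n+1)$, replaces $\psi_t$ by $\psi_t\circ T$. The group $G_f$ acts by isometries of $g_t$ and permutes the members of the Zoll family. If $f$ is $L^2$-orthogonal to the linear functions and $t\neq0$ is small, then $G_f$ is the full isometry group of $g_t$.
\end{thm}

Suitable choices of $f$ then give the spheres of revolution and the spheres with prescribed finite isometry group of \cite[Theorems 1.3 and 1.4]{AG}; Lange \cite{Lan} has extended the latter to all dimensions. The separate construction on $\RP^n$ in \cite[Theorem 1.5]{AG} is not treated here.

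The proof in \cite{AG}, which is the only earlier one we know, solves for the metric and the hypersurfaces simultaneously, by Hamilton's implicit function theorem with quadratic error \cite{Ham}. Its hypotheses are checked by adapting Sections 5 to 8 of \cite{AMN}, where a pseudo-differential operator is inverted and the maps involved are shown to be smooth and tame. Equivariance then requires a new look at the proof of Hamilton's theorem. We replace these steps by the following ones.
\begin{itemize}
\item We first solve the minimal surface equation modulo the Jacobi fields. What remains is a scalar equation $\cA(\psi)=0$, whose linearization is exactly a weighted Funk transform $\cF_\psi$.
\item We invert $\cF_\psi\cF_\psi^*$ between a single pair of Sobolev spaces, using Schur's test.
\item In both steps we treat a rotation of the sphere as a parameter. All higher estimates then come from the ordinary implicit function theorem in fixed Banach spaces.
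\item We treat $t$ as a periodic variable and run Newton's method once, on $\S^1\times\S^n$. Smoothness in $t$ and equivariance are then immediate.
\end{itemize}

Several ingredients are borrowed. The reduction to a scalar function is the Lyapunov--Schmidt method in the form given by White \cite{Whi}. It is applied to the rigidity of Zoll families in \cite{JM}, and Zoll magnetic systems are constructed from a scalar equation in \cite{ABB}. The use of $\cF\cF^*$ goes back to \cite{Gui}. The description of its kernel by intersections of hypersurfaces, and the arguments for Lemmas \ref{lemzoll} and \ref{lemcriterion}, follow \cite{AMN}. Deducing regularity from a group action is an idea familiar from \cite{EM}. The iteration is Moser's \cite{Mos}, with spectral truncations as in \cite{BBP}. So the argument is still of Nash--Moser type, but the case we need takes about a page.

All of these steps are proved below. Apart from textbook analysis, we quote only the eigenvalues of the classical Funk transform and, for Theorem \ref{thmB}, the rigidity of convex hypersurfaces.

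\subsection{Plan of the paper}
Section \ref{secprelim} sets up the notation and proves one lemma of calculus. Section \ref{secconstruction} contains the proof of Theorem \ref{thmA}, and Section \ref{secsymmetry} that of Theorem \ref{thmB}.

\section{Preliminaries and notations}\label{secprelim}

We write $\|\cdot\|_k$ for $C^k$ norms, and we choose all norms to be invariant under the relevant orthogonal group. Constants $C$ and $C_k$ may change from line to line. For $\psi\in C^\infty(\S^n)$, let $g_\psi$ be the metric induced by the embedding $\iota_\psi(x)=e^{\psi(x)}x$.

Let $\Sigma_v=\S^n\cap v^\perp$ and $T_1\S^n=\{(y,v)\in\S^n\times\S^n\,|\,y\in\Sigma_v\}$. For each $v$, the map
\[
F(y,v,z)=\sqrt{1-z^2}\,y+zv,\qquad y\in\Sigma_v,\quad |z|<1,
\]
gives coordinates on $\S^n\setminus\{\pm v\}$. Fix an even smooth function $\beta:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. We extend any function $a$ on $T_1\S^n$ to $\S^n\times\S^n$ by setting $\tilde a(F(y,v,z),v)=\beta(z)a(y,v)$ and $\tilde a(\pm v,v)=0$.

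Suppose that $\Phi\in C^\infty(T_1\S^n)$ is odd in $v$ and $|\Phi|<\frac14$. The graph
\[
\Sigma_v(\Phi)=\{F(y,v,\Phi(y,v))\,|\,y\in\Sigma_v\}
\]
is an embedded sphere that depends only on $[v]\in\RP^n$. It is the zero set of $\varphi(\cdot,v)$, where
\[
\varphi(x,v)=\inner{x}{v}-\tilde\Phi(x,v).
\]
The function $\varphi$ is odd in $v$, and it equals $z-\Phi(y,v)$ near the graph.

\begin{lem}\label{lemzoll}
If $\|\Phi\|_2$ is small, then $\{\Sigma_v(\Phi)\}$ satisfies $a)$ and $b)$.
\end{lem}
\begin{proof}
Send $(y,v)$ to $(x,\nabla_x\varphi/|\nabla_x\varphi|)$, where $x=F(y,v,\Phi(y,v))$. This self-map of $T_1\S^n$ is $C^1$-close to the identity, so it is a diffeomorphism. It commutes with the change of sign of the second entry. Its inverse therefore assigns to each tangent hyperplane, smoothly, the unique $[v]$ for which $\Sigma_v(\Phi)$ is tangent to it.
\end{proof}

Our functions will depend on a parameter $p=(t,\tau)\in P=\T\times[0,1]$, where $\T=\R/2\pi\mathbb{Z}$. A \textit{datum} is a smooth function $\xi$ on $P\times\S^n$ or, in Proposition \ref{propinverse}, a pair of such functions. Its norms include the derivatives in $p$. Functions on $\S^n$ or $\T\times\S^n$ count as data that are constant in the missing variables. A construction defined for functions on $\S^n$ is applied to a datum for each $p$ separately, and $p$ becomes a variable of the result. A statement holds for \textit{small} data if it holds whenever $\|\xi\|_d\leq\eta$, for some $d$ and some $\eta>0$.

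\begin{defn}
Let $M$ be a compact manifold, possibly with corners, or the product of such a manifold and a ball in a Banach space. Suppose that each small datum $\xi$ determines a smooth map $a_\xi$ from $M$ to a Banach space. We call $a_\xi$ \textit{controlled} if there are $d$, $\eta>0$ and $C_k$ such that
\begin{equation}\label{eqcontrol}
\|a_\xi\|_k\leq C_k(1+\|\xi\|_{k+d})\quad\text{for all $k\geq0$, whenever }\|\xi\|_d\leq\eta,
\end{equation}
and if $\|a_\xi-a_0\|_k\to0$ for every $k$ as $\xi\to0$ in the smooth topology.
\end{defn}

This is a tame estimate in the sense of \cite{Ham}, but no differentiability in $\xi$ is required. Derivatives and bounded linear images of controlled maps are controlled. A controlled function on a compact product $M\times M'$ is also controlled as a map $M\to C^j(M')$, for each fixed $j$. For compact $M$ we have the interpolation inequalities
\begin{equation}\label{eqinterp}
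\|a\|_j\leq C\|a\|_i^{\frac{k-j}{k-i}}\|a\|_k^{\frac{j-i}{k-i}},\qquad i\leq j\leq k,\quad i<k.
\end{equation}
So in that case, once \eqref{eqcontrol} is known, it suffices to check the convergence for $k=0$.

If $0$ is a regular value of $\Theta:\S^n\to\R^c$, we write $\delta(\Theta)\,dx$ for the Riemannian measure of $\Theta^{-1}(0)$ divided by $|d\Theta_1\wedge\dots\wedge d\Theta_c|$.

\begin{lem}\label{lemcalculus}
Let $M$ and $M'\subset\R^N$ be compact manifolds, possibly with corners, and let $\cX$, $\cY$ be Banach spaces.
\begin{itemize}
\item[$i)$] If $b_\xi:M\to M'$ and $a_\xi:M'\to\cY$ are controlled, so is $a_\xi\circ b_\xi$. In particular, a smooth function of finitely many controlled real functions is controlled.
\item[$ii)$] Let $B\subset\cX$ be a ball centered at $0$ and let $\cE_\xi:M\times B\to\cY$ be controlled. Suppose that $\cE_0(p,0)=0$ and that $D_u\cE_0(p,0)$ is an isomorphism $L$ independent of $p\in M$. Then there is a ball $B'\subset B$ centered at $0$ in which $\cE_\xi(p,\cdot)$ has a unique zero $u_\xi(p)$, for all $p$ and all small $\xi$. The map $u_\xi$ is controlled.
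\item[$iii)$] Let $\Theta_\xi:M\times\S^n\to\R^c$ and $b_\xi:M\times\S^n\to\R$ be controlled, with $c\leq n$. Suppose that $\Theta_0(p,x)=(\inner{x}{v_i(p)})_{i=1}^c$ for orthonormal vectors $v_i(p)$. Then $p\mapsto\int_{\S^n}b_\xi\,\delta(\Theta_\xi)\,dx$ is controlled.
\end{itemize}
\end{lem}
\begin{proof}
Choose $d$ and $\eta\leq1$ that work for the given maps. Assume $\|\xi\|_{d+1}\leq\eta$ and put $\mu_k=1+\|\xi\|_{k+d}$. Then $\mu_1\leq2$, and \eqref{eqinterp} gives $\mu_j\leq C_k\mu_k^{(j-1)/(k-1)}$ for $1\leq j\leq k$, $k\geq2$. Adding exponents, we find
\begin{equation}\label{eqproduct}
\mu_j\,\mu_{k_1}\cdots\mu_{k_j}\leq C_k\mu_k\quad\text{if } k_1+\dots+k_j=k\text{ and all }k_i\geq1.
\end{equation}

$i)$ In charts, $D^k(a_\xi\circ b_\xi)$ is a sum of terms $D^ja_\xi(D^{k_1}b_\xi,\dots,D^{k_j}b_\xi)$, which are bounded by \eqref{eqproduct}. Uniform convergence as $\xi\to0$ is clear.

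$ii)$ For a small closed ball $B'$ and all small $\xi$, the map $u\mapsto u-L^{-1}\cE_\xi(p,u)$ sends $B'$ into its interior and has derivative of norm at most $\frac12$. Hence $u_\xi$ exists, is unique, and tends uniformly to zero as $\xi\to0$. Moreover $(D_u\cE_\xi)^{-1}$ is uniformly bounded on $M\times B'$, and $u_\xi$ is smooth by the implicit function theorem. Put $U(p)=(p,u_\xi(p))$. Differentiating $\cE_\xi\circ U=0$ once gives $\|u_\xi\|_1\leq C$. Differentiating $k\geq2$ times expresses $-D_u\cE_\xi\cdot D^ku_\xi$ as a sum of terms $D^j\cE_\xi(D^{k_1}U,\dots,D^{k_j}U)$ with all $k_i<k$. By induction and \eqref{eqproduct}, $\|u_\xi\|_k\leq C_k\mu_k$.

$iii)$ The spheres $Z_p=\{\Theta_0(p,\cdot)=0\}$ form a fixed bundle $Z\to M$. Write $x=\sqrt{1-|z|^2}\,y+\sum z_iv_i(p)$ with $y\in Z_p$, so that $\Theta_0=z$. For small $\xi$, the map $\Theta_\xi$ vanishes only where $|z|$ is small. By $ii)$, its zero set is the graph of a controlled map $z_\xi:Z\to\R^c$. In these coordinates,
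\begin{equation}\label{eqfibre}
\int_{\S^n}b_\xi\,\delta(\Theta_\xi)\,dx=\int_{Z_p}\frac{(1-|z|^2)^{\frac{n-c-1}{2}}\,b_\xi}{|\det\partial_z\Theta_\xi|}\bigg|_{z=z_\xi(p,y)}dy.
\end{equation}
The integrand is controlled by $i)$, and integration over the fibers of $Z$ is bounded in every $C^k$ norm.
\end{proof}

\section{Construction}\label{secconstruction}

\subsection{The area operator}
Fix $e\in\S^n$ and put $\Sigma=\Sigma_e$. For $u\in C^2(\Sigma)$ with $|u|<1$, let $F_u(y)=F(y,e,u(y))$. Consider the embedding $X=\iota_\psi\circ F_u:\Sigma\to\R^{n+1}$, with Jacobian $J$ and Euclidean mean curvature vector $\vec H$. When $\psi$ and $u$ vary, its velocity is $\dot u\,d\iota_\psi(\partial_zF)+(\dot\psi\circ F_u)X$. The first variation of its area is therefore
\begin{equation}\label{eqfirstvar}
\int_\Sigma\big(\cH(\psi,u)\,\dot u+\cQ(\psi,u)\,\dot\psi\circ F_u\big)\,dy,
\end{equation}
where
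\[
\cH(\psi,u)=-J\inner{\vec H}{d\iota_\psi(\partial_zF)},\qquad \cQ(\psi,u)=-J\inner{\vec H}{X}.
\]
The values of $\cH$ and $\cQ$ at $y$ are smooth functions of the $2$-jet of $u$ at $y$ and the $2$-jet of $\psi$ at $F_u(y)$. We will not need explicit formulas for them. Since $\partial_zF$ is transverse to $F_u(\Sigma)$, this hypersurface is minimal in $(\S^n,g_\psi)$ exactly when $\cH(\psi,u)=0$. At the round equator,
\[
\cH(0,0)=0,\qquad \cQ(0,0)=n-1,\qquad D_u\cH(0,0)=-\Delta_\Sigma-(n-1).
\]

Let $\pi$ be the $L^2$-orthogonal projection onto the linear functions on $\Sigma$, which form the kernel of this Jacobi operator. Fix $\alpha\in(0,1)$, and let $\cX\subset C^{2,\alpha}(\Sigma)$ and $\cY\subset C^{0,\alpha}(\Sigma)$ be the kernels of $\pi$. By Schauder theory, the Jacobi operator is an isomorphism $\cX\to\cY$.

\begin{prop}\label{propreduction}
For small $\psi$, the equation $(1-\pi)\cH(\psi,u)=0$ has a unique solution $u(\psi)$ in a fixed ball of $\cX$ centered at $0$. The formulas
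\begin{equation}\label{eqPhi}
\Phi_\psi(Ry,Re)=u(\psi\circ R)(y),\qquad q_\psi(Ry,Re)=\cQ\big(\psi\circ R,u(\psi\circ R)\big)(y),
\end{equation}
where $R\in O(n+1)$ and $y\in\Sigma$, define smooth functions on $T_1\S^n$. They are respectively odd and even in $v$, and they are controlled, with $\Phi_0=0$ and $q_0=n-1$.
\end{prop}
\begin{proof}
For a datum $\psi$, write $\cH(\psi_p\circ R,u)(y)=E_\psi(p,R,j^2_yu)$. Here $E_\psi$ is a function on the product of $P\times O(n+1)$ with the compact bundle of $2$-jets on $\Sigma$ of norm at most $\frac12$. It is controlled by Lemma \ref{lemcalculus}, $i)$.

Let $B\subset\cX$ be a small ball centered at $0$. For any smooth function $E$ on this product, the map $(p,R,u)\mapsto E(p,R,j^2u)\in C^{0,\alpha}(\Sigma)$ is smooth on $P\times O(n+1)\times B$. Its derivatives are obtained by differentiating $E$ and multiplying by jets of the increments of $u$. As $C^{0,\alpha}$ is a Banach algebra, its $C^k$ norm is at most $C_k\|E\|_{k+1}$. Since the map is linear in $E$, it follows that
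\[
\cE_\psi(p,R,u)=(1-\pi)\cH(\psi_p\circ R,u)\in\cY
\]
is controlled. Lemma \ref{lemcalculus}, $ii)$ now gives $u(\psi)$, and shows that the map $(p,R)\mapsto u(\psi_p\circ R)\in\cX$ is controlled.

By uniqueness, $u(\psi\circ T)=u(\psi)\circ T$ if $T\in O(n+1)$ fixes $e$, and $u(\psi\circ T)=-u(\psi)$ if $T$ is the reflection in $e^\perp$. So $\Phi_\psi$ is well defined and odd in $v$. Now fix $y\in\Sigma$. Evaluation at $y$ is a bounded functional on $\cX$, so $(p,R)\mapsto\Phi_{\psi_p}(Ry,Re)$ is controlled. Since $R\mapsto(Ry,Re)$ is a submersion of $O(n+1)$ onto $T_1\S^n$, the function $\Phi_\psi$ is smooth and controlled.

Finally, $q_\psi(\cdot,v)$ is the function $-J\inner{\vec H}{X}$ of the embedding $y\mapsto\iota_\psi(F(y,v,\Phi_\psi(y,v)))$ of $\Sigma_v$. This embedding is the same for $v$ and $-v$. Thus $q_\psi$ is well defined and even in $v$, and it is controlled by Lemma \ref{lemcalculus}, $i)$.
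\end{proof}

We define the \textit{area operator} by
\[
\cA(\psi)(v)=\mathrm{area}\big(\Sigma_v(\Phi_\psi),g_\psi\big)-\mathrm{area}(\S^{n-1},can).
\]
The function $\cA(\psi)$ is even, and $\cA(0)=0$. It is controlled, because the area is the integral over $\Sigma_v$ of a controlled Jacobian.

When $\psi$ varies, the velocity $\dot u$ of $u(\psi\circ R)$ lies in $\cX$, while $\cH$ is a linear function. So the first term in \eqref{eqfirstvar} integrates to zero. Denoting by $\partial$ a derivative in $t$ or $\tau$, we get
\begin{equation}\label{eqDA}
\partial\cA(\psi)=\cF_\psi(\partial\psi),
\end{equation}
where
\[
\cF_\psi\gamma(v)=\int_{\Sigma_v}\gamma\big(F(y,v,\Phi_\psi(y,v))\big)\,q_\psi(y,v)\,dy.
\]
In particular, $\cF_0\gamma(v)=(n-1)\int_{\Sigma_v}\gamma$, which vanishes when $\gamma$ is odd.

\begin{lem}\label{lemcriterion}
If $\psi\in C^\infty(\S^n)$ is small and $\cA(\psi)=0$, then $\{\Sigma_v(\Phi_\psi)\}$ is a Zoll family of minimal spheres for $g_\psi$.
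\end{lem}
\begin{proof}
By Lemma \ref{lemzoll}, only minimality has to be checked. After a rotation, we may take $v=e$. We know that $\cH(\psi,u(\psi))(y)=c\inner{y}{\omega}$ for some $c\in\R$ and $\omega\in\Sigma$. Let $v(r)=\cos r\,e+\sin r\,\omega$. For $r$ near $0$, the sphere $\Sigma_{v(r)}(\Phi_\psi)$ is the graph over $\Sigma$ of a function $u_r$, determined by $\varphi(F(y,e,u_r(y)),v(r))=0$. At $r=0$ we have $\partial_z\varphi=1$, so differentiation gives
\[
\dot u(y)=-\inner{y}{\omega}+O(\|\Phi_\psi\|_1).
\]
All these graphs have the same area. Hence $c\int_\Sigma\inner{y}{\omega}\dot u\,dy=0$, by \eqref{eqfirstvar}. The integral is negative for small $\psi$, so $c=0$.
\end{proof}

\subsection{The Funk transform and its dual}
Let $\varphi$ be the defining function associated with $\Phi_\psi$. Let $b=\tilde a$, where $a=(1-\Phi_\psi^2)^{\frac{2-n}{2}}q_\psi$. Both $\varphi$ and $b$ are controlled, and $b$ is even in $v$. By \eqref{eqfibre} with $c=1$,
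\[
\cF_\psi\gamma(v)=\int_{\S^n}\gamma(x)\,b(x,v)\,\delta(\varphi(x,v))\,dx.
\]
We define the dual transform of a smooth even function $h$ by
\[
\cF_\psi^*h(x)=\int_{\S^n}h(w)\,b(x,w)\,\delta(\varphi(x,w))\,dw.
\]

To describe $\cF_\psi\cF_\psi^*$, we use polar coordinates $w=\cos r\,v+\sin r\,\omega$ centered at $v$, with $\omega\in\Sigma_v$. A function $\kappa\in C^{2n}(T_1\S^n\times[0,\pi])$ determines a kernel and an operator,
\[
K(v,w)=\frac{\kappa(\omega,v,r)}{\sin r}\quad(w\neq\pm v),\qquad L_\kappa h(v)=\int_{\S^n}K(v,w)h(w)\,dw.
\]
Let $\cK$ be the closed subspace of those $\kappa$ for which $K$ is symmetric and even in each variable.

\begin{lem}\label{lemkernel}
There is a controlled function $\kappa=\kappa_\psi$ on $T_1\S^n\times[0,\pi]$, which belongs to $\cK$, such that $\cF_\psi\cF_\psi^*=L_\kappa$.
\end{lem}
\begin{proof}
With $w=\cos r\,v+\sin r\,\omega$, set
\[
\chi(x,\omega,v,r)=\frac{\varphi(x,w)-\cos r\,\varphi(x,v)}{\sin r}.
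\]
The numerator vanishes at $r=0$, and also at $r=\pi$ because $\varphi$ is odd in its second variable. Division by $\sin r$ therefore costs one derivative, and $\chi$ is smooth and controlled. For $\psi=0$ we have $(\varphi(x,v),\chi)=(\inner{x}{v},\inner{x}{\omega})$. By Lemma \ref{lemcalculus}, $iii)$, the function
\[
\kappa(\omega,v,r)=\int_{\S^n}b(x,v)\,b(x,w)\,\delta\big(\varphi(x,v),\chi\big)\,dx
\]
is controlled. The pair $(\varphi(x,v),\varphi(x,w))$ is obtained from $(\varphi(x,v),\chi)$ by a linear map of determinant $\sin r$. So for $w\neq\pm v$ it has $0$ as a regular value in $x$, and
\[
K(v,w)=\int_{\S^n}b(x,v)\,b(x,w)\,\delta\big(\varphi(x,v),\varphi(x,w)\big)\,dx.
\]
This expression is symmetric and even in each variable.

For fixed $v$, the number $\cF_\psi\cF_\psi^*h(v)$ is the integral of a smooth density over the compact manifold $\{(x,w)\,|\,\varphi(x,v)=\varphi(x,w)=0\}$, of dimension $2n-2$. The part where $w=\pm v$ has dimension $n-1$, so it has measure zero. On the rest we integrate first in $x$ and obtain $L_\kappa h(v)$.
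\end{proof}

Put $s=\frac{n-1}{2}$, and let $H^{\pm s}$ be the $L^2$-Sobolev spaces of \textit{even} distributions on $\S^n$ of orders $\pm s$.

\begin{lem}\label{lemschur}
For $\kappa\in\cK$, we have $\|L_\kappa\|_{H^{-s}\to H^s}\leq C\|\kappa\|_{2n}$.
\end{lem}
\begin{proof}
Assume $\|\kappa\|_{2n}=1$. By Schur's test, a kernel whose absolute value is at most $\Gamma(r)$ defines an operator on $L^2$ of norm at most $C\int_0^\pi\Gamma(r)\sin^{n-1}r\,dr$.

For $0<\rho\leq1$, split $K=K'+K''$, where $K'=\beta(\rho^{-1}\sin r)K$. The kernel $K'$ is bounded by $1/\sin r$ and supported where $\sin r\leq\rho$. Its operator norm is thus at most $C\rho^{n-1}$. The kernel $K''$ is supported where $\sin r\geq\rho/4$. From
\[
\Delta_w=\partial_r^2+(n-1)\cot r\,\partial_r+(\sin r)^{-2}\Delta_\omega
\]
we get $|(1-\Delta_w)^nK''|\leq C(\sin r)^{-2n-1}$. So the kernel $(1-\Delta_w)^nK''$ has operator norm at most $C\rho^{-n-1}$. Integrating by parts,
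\[
\|L_\kappa h\|_{L^2}\leq C\rho^{n-1}\|h\|_{L^2}+C\rho^{-n-1}\|(1-\Delta)^{-n}h\|_{L^2}.
\]

Let $h_j$ be the part of $h$ made of spherical harmonics of degrees $l$ with $2^j\leq l+1<2^{j+1}$. Taking $\rho=2^{-j}$ gives $\|L_\kappa h_j\|_{L^2}\leq C2^{-2sj}\|h_j\|_{L^2}$. As $L_\kappa$ is symmetric, we may let it act on the factor of higher index in $\inner{L_\kappa h_i}{h'_j}$. Hence
\[
|\inner{L_\kappa h_i}{h'_j}|\leq C\,2^{-s|i-j|}\big(2^{-si}\|h_i\|_{L^2}\big)\big(2^{-sj}\|h'_j\|_{L^2}\big).
\]
Since $s>0$, summation and the Cauchy--Schwarz inequality yield $|\inner{L_\kappa h}{h'}|\leq C\|h\|_{H^{-s}}\|h'\|_{H^{-s}}$.
\end{proof}

By the Funk--Hecke formula \cite[Section 3.4]{Gro}, averaging over equators multiplies the spherical harmonics of degree $2j$ by
\[
(-1)^j\prod_{i=0}^{j-1}\frac{2i+1}{2i+n}.
\]
The absolute value of this number is comparable to $(1+j)^{-s}$. So $\cF_0\cF_0^*=\cF_0^2$ is an isomorphism $H^{-s}\to H^s$. By the two lemmas, the same is true of $\cF_\psi\cF_\psi^*$ for small $\psi$.

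\begin{prop}\label{propinverse}
For small $\psi$, the operator $\cR_\psi=\cF_\psi^*(\cF_\psi\cF_\psi^*)^{-1}$ sends smooth even functions $h$ to smooth functions, and $\cF_\psi\cR_\psi h=h$. Moreover, $\cR_\psi h$ is controlled with respect to the datum $(\psi,h)$.
\end{prop}
\begin{proof}
By linearity, we may assume that $h$ is small. Let $\theta=L_\kappa^{-1}h$, and put $\kappa^R(\omega,v,r)=\kappa(R\omega,Rv,r)$ for $R\in O(n+1)$. The maps $(p,R)\mapsto\kappa_p^R\in\cK$ and $(p,R)\mapsto h_p\circ R\in H^s$ are controlled. By Lemma \ref{lemschur}, we can apply Lemma \ref{lemcalculus}, $ii)$ to the equation
\[
L_{\kappa_p^R}W-h_p\circ R=0,\qquad W\in H^{-s}.
\]
Its only solution is $W(p,R)=\theta_p\circ R$. So $W:P\times O(n+1)\to H^{-s}$ is smooth and controlled.

The Laplacian of $\S^n$ is a sum of squares of infinitesimal rotations. Hence $(1-\Delta)^j\theta_p$ is the value at $R=Id$ of a fixed differential operator of order $2j$ in $R$, applied to $W$. The Sobolev space of order $2j-s$ embeds in $C^i$ when $2j\geq i+n$. It follows that $\theta$ is smooth on $P\times\S^n$, with
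\[
\|\theta\|_k\leq C_k\|W\|_{k+n+1}.
\]
Thus $\theta$ is controlled. So is $\cR_\psi h=\cF_\psi^*\theta$, by Lemma \ref{lemcalculus}, $iii)$. Finally, $\cF_\psi\cF_\psi^*\theta=L_\kappa\theta=h$.
\end{proof}

\subsection{The Newton iteration}
We now work with functions on $\T\times\S^n$. The Newton correction for the equation $\cA(\psi)=0$ is
\[
N(\psi)=\cR_\psi\cA(\psi).
\]

\begin{lem}\label{lemnewton}
There are integers $l$, $d$ and a number $\eta>0$ such that, for all $\psi,\gamma\in C^\infty(\T\times\S^n)$ with $\|\psi\|_d,\|\gamma\|_d\leq\eta$ and all $k\geq0$,
\begin{align}
\|N(\psi)\|_k&\leq C_k(1+\|\psi\|_{k+d}),\label{eqN1}\\
\|N(\psi)\|_0&\leq C\|\cA(\psi)\|_l,\label{eqN2}\\
\|\cA(\psi-\gamma)\|_l&\leq C\big(\|N(\psi)-\gamma\|_d+\|\gamma\|_d^2\big).\label{eqN3}
\end{align}
\end{lem}
\begin{proof}
Proposition \ref{propinverse} provides $l$ such that
\[
\|\cR_\psi h\|_k\leq C_k(1+\|\psi\|_{k+l}+\|h\|_{k+l})
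\]
when $\|\psi\|_l$ and $\|h\|_l$ are small. Since $\cA$ is controlled and $\cA(0)=0$, we may insert $h=\cA(\psi)$. This gives \eqref{eqN1} for large $d$ and small $\eta$. Taking $k=0$ and rescaling $h$ gives $\|\cR_\psi h\|_0\leq C\|h\|_l$, and so \eqref{eqN2}.

For \eqref{eqN3} we use the parameter $\tau$. Given $\gamma\neq0$, the datum $\Psi=\psi-\tau\eta\gamma/\|\gamma\|_d$ satisfies $\|\Psi\|_d\leq C\eta$. If $d$ is large and $\eta$ is small, then $\|\cA(\Psi)\|_{l+2}\leq C$, because $\cA$ is controlled. So the first two $\tau$-derivatives of $\cA(\Psi)$ are bounded in $C^l$. By \eqref{eqDA} at $\tau=0$, we get $\|\cF_\psi\gamma\|_l\leq C\|\gamma\|_d$, which by linearity holds for $\gamma$ of any size. Taylor's formula, evaluated at $\tau=\|\gamma\|_d/\eta$, gives
\[
\|\cA(\psi-\gamma)-\cA(\psi)+\cF_\psi\gamma\|_l\leq C\|\gamma\|_d^2.
\]
As $\cA(\psi)-\cF_\psi\gamma=\cF_\psi(N(\psi)-\gamma)$, these two bounds imply \eqref{eqN3}.
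\end{proof}

The corrections must not change the initial position or velocity. Let $\cV$ be the space of smooth functions on $\T\times\S^n$ with $\gamma=\partial_t\gamma=0$ at $t=0$. These are the smooth multiples of $1-\cos t$. The map
\[
\gamma\mapsto\gamma-\gamma|_{t=0}-\sin t\;\partial_t\gamma|_{t=0}
\]
is a projection onto $\cV$ that loses one derivative. For $\lambda\geq1$, define $S_\lambda\gamma$ by truncating the expansion of $\gamma$ in eigenfunctions of $-\partial_t^2-\Delta$ at the eigenvalue $\lambda^2$, and then applying this projection. Put $m=d+n+2$. On $\T\times\S^n$, the Sobolev norm of order $k+n+1$ dominates the $C^k$ norm. Therefore, for $\gamma\in\cV$ and $k\geq0$,
\begin{equation}\label{eqsmoothing}
\|S_\lambda\gamma\|_{k+d}\leq C_k\lambda^{k+m}\|\gamma\|_0,\qquad
\|\gamma-S_\lambda\gamma\|_d\leq C_k\lambda^{-k}\|\gamma\|_{k+m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
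Let $\lambda_0\geq2$ and $0<\varepsilon\leq1$. Starting from $\psi^0(t,x)=\varepsilon f(x)\sin t$, define
\[
\lambda_{j+1}=\lambda_j^{3/2},\qquad \gamma_j=S_{\lambda_{j+1}}N(\psi^j),\qquad \psi^{j+1}=\psi^j-\gamma_j,
\]
and put $E_j=\|\cA(\psi^j)\|_l$. The constants below may depend on the norms of $f$, but not on $j$, $\lambda_0$ or $\varepsilon$.

As long as the iteration is defined, $\psi^j-\psi^0\in\cV$. So at $t=0$ we have $\cA(\psi^j)=0$ and $\partial_t\cA(\psi^j)=\varepsilon\cF_0f=0$, because $f$ is odd. Thus $\cA(\psi^j)\in\cV$. Since $\cR_{\psi^j}$ commutes with multiplication by $1-\cos t$, also $N(\psi^j)\in\cV$, and \eqref{eqsmoothing} applies to it.

We claim that, if $\lambda_0$ is large and then $\varepsilon$ is small,
\begin{equation}\label{eqinduction}
\|\psi^j\|_d\leq\eta\quad\text{and}\quad E_j\leq\lambda_j^{-8m}\qquad\text{for all }j.
\end{equation}
Given $\lambda_0$, we choose $\varepsilon$ so that $\|\psi^0\|_d\leq\eta/2$ and $E_0\leq\lambda_0^{-8m}$. Suppose that \eqref{eqinduction} holds up to the index $j$. By \eqref{eqsmoothing} and \eqref{eqN2},
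\begin{equation}\label{eqsteps}
\|\gamma_i\|_{k+d}\leq C_k\lambda_{i+1}^{k+m}E_i\qquad\text{for }i\leq j.
\end{equation}
With $k=0$, this gives $\sum_{i\leq j}\|\gamma_i\|_d\leq C\sum_i\lambda_i^{-6m}\leq\eta/2$ when $\lambda_0$ is large. Hence $\|\gamma_j\|_d\leq\eta$ and $\|\psi^{j+1}\|_d\leq\eta$. Summing \eqref{eqsteps} over $i<j$ also gives $\|\psi^j\|_{k+d}\leq C_k\lambda_j^{k+m}$ for all $k$. Then \eqref{eqsmoothing} and \eqref{eqN1} show that
\begin{equation}\label{eqtail}
\|N(\psi^j)-\gamma_j\|_d\leq C_k\lambda_{j+1}^{-k}\lambda_j^{k+2m}=C_k\lambda_j^{2m-k/2}.
\end{equation}
Inserting \eqref{eqsteps} and \eqref{eqtail} in \eqref{eqN3}, we obtain
\begin{equation}\label{eqrecursion}
E_{j+1}\leq C\lambda_j^{3m}E_j^2+C_k\lambda_j^{2m-k/2}\qquad\text{for every }k.
\end{equation}
With $k=30m$ and $\lambda_0$ large, this yields $E_{j+1}\leq C\lambda_j^{-13m}\leq\lambda_j^{-12m}=\lambda_{j+1}^{-8m}$. The claim is proved.

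If $E_j=O(\lambda_j^{-a})$ for some $a\geq8m$, then \eqref{eqrecursion} with $k$ large gives
\[
E_{j+1}=O(\lambda_j^{3m-2a})=O(\lambda_{j+1}^{-13a/12}).
\]
Repeating this, we see that $E_j=O(\lambda_j^{-a})$ for every $a$. By \eqref{eqsteps}, the sequence $\psi^j$ converges in every $C^k$ norm to some $\psi^\infty\in C^\infty(\T\times\S^n)$, with $\psi^\infty-\psi^0\in\cV$. Apply \eqref{eqN3} with $\psi=\psi^j$ and $\gamma=\psi^j-\psi^\infty$, and let $j\to\infty$. In view of \eqref{eqtail}, we get $\cA(\psi^\infty)=0$.

Set $\psi_t=\psi^\infty(t/\varepsilon,\cdot)$. This family is smooth, $\psi_t=tf+O(t^2)$, and $\cA(\psi_t)=0$. We may take $d$ and $\eta$ so that Lemma \ref{lemcriterion} applies to every $\psi_t$. Then $g_t=g_{\psi_t}\in\cZ$, with Zoll family $\{\Sigma_v(\Phi_{\psi_t})\}$.
\end{proof}

\begin{remark}
The metrics $g_\psi$ entered only through their equivariance and the properties of $\cH$ and $\cQ$ listed after \eqref{eqfirstvar}. The metrics $e^{2\psi}can$ share these properties, with $\cQ=(n-1)J$. So the same proof gives the one-parameter conformal deformations of \cite{Gui} and \cite[Theorem A]{AMN}.
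\end{remark}

\section{Symmetry}\label{secsymmetry}

We prove Theorem \ref{thmB} in two steps.

\subsection{Equivariance}
Let $T\in O(n+1)$. By \eqref{eqPhi}, $\Phi_{\psi\circ T}(y,v)=\Phi_\psi(Ty,Tv)$, and similarly for $q$. It follows that $\cA(\psi\circ T)=\cA(\psi)\circ T$ and $N(\psi\circ T)=N(\psi)\circ T$. The operators $S_\lambda$ also commute with $T$, and the choice of $\lambda_0$ and $\varepsilon$ involves only invariant norms. Hence the iterates for $f\circ T$ are $\psi^j\circ T$, and the resulting family is $\psi_t\circ T$.

For $T\in G_f$ we conclude that
\[
\iota_t\circ T=T\circ\iota_t\qquad\text{and}\qquad T\big(\Sigma_v(\Phi_{\psi_t})\big)=\Sigma_{Tv}(\Phi_{\psi_t}).
\]
This proves the first two assertions of Theorem \ref{thmB}.

\subsection{Computation of the isometry group}
As in \cite{AG}, we start from a classical rigidity theorem: two isometric embeddings of a Riemannian $n$-sphere in $\R^{n+1}$ with definite second fundamental forms differ by an isometry of $\R^{n+1}$. It is due to Cohn-Vossen for $n=2$, and to Beez and Killing for $n\geq3$; see \cite[Chapter 12]{Spi}. We combine it with the standard fact that stabilizers of nearby points are conjugate into the stabilizer of a given point (\textit{cf.} \cite{MZ}), whose short proof in our case is included.

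\begin{proof}[End of the proof of Theorem \ref{thmB}]
Consider the support function
\[
h_t(\nu)=\max_{x\in\S^n}e^{\psi_t(x)}\inner{x}{\nu},\qquad\nu\in\S^n.
\]
Taking $x=\nu$ shows that $\log h_t\geq\psi_t$. On the other hand, when $\inner{x}{\nu}>0$,
\[
\psi_t(x)+\log\inner{x}{\nu}\leq\psi_t(\nu)+C|t||x-\nu|-\tfrac12|x-\nu|^2\leq\psi_t(\nu)+Ct^2.
\]
So $h_t=1+tf+O(t^2)$ uniformly.

Let $\Pi_k$ be the orthogonal projection onto the space $V_k$ spanned by the spherical harmonics of degrees $2,\dots,k$. By hypothesis, $f$ has no components of degree $0$ or $1$. Hence the stabilizers of $\Pi_kf$ in $O(n+1)$ decrease to $G_f$. A proper closed subgroup of a compact Lie group has smaller dimension or fewer components. We can therefore fix $k$ such that the stabilizer of $\Pi_kf$ equals $G_f$.

The vector $z_t=t^{-1}\Pi_kh_t\in V_k$ is fixed by $G_f$ and tends to $\Pi_kf$ as $t\to0$. The orbit of $\Pi_kf$ is a compact submanifold of $V_k$. For small $t\neq0$, it contains a unique point closest to $z_t$, and the stabilizer of $z_t$ fixes that point. So the stabilizer of $z_t$ contains $G_f$ and lies in a conjugate of $G_f$. Comparing dimensions and numbers of components, we see that it equals $G_f$.

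Now let $\phi$ be an isometry of $g_t$, with $t\neq0$ small. By rigidity, $\iota_t\circ\phi=T\circ\iota_t+a$ for some $T\in O(n+1)$ and $a\in\R^{n+1}$. Then $h_t(\nu)=h_t(T^{-1}\nu)+\inner{a}{\nu}$. Applying $\Pi_k$ shows that $T$ fixes $z_t$, so $T\in G_f$. In particular, $T$ preserves the compact set $\iota_t(\S^n)$. The translation by $a$ then preserves it too, which forces $a=0$. Thus $\iota_t\circ\phi=\iota_t\circ T$, and $\phi=T\in G_f$.
\end{proof}

\end{document}
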